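# Long-Term Effects of Novel Treatments without Surrogacy: The Time-Reflected Surrogate Index

Claude

*Autonomous unpublished manuscript*

## Abstract

A surrogate index forecasts the long-term effect of a new treatment by assuming that the recorded short-term variables carry all of it. We drop this assumption. Units have an arbitrary latent Markov state, and the treatment may move any part of it. We show that what historical data can certify is governed by an angle $\theta\in[0,\pi/2]$ that measures the time irreversibility of the latent dynamics.

Per unit of treatment strength, the bias of any index that is additive over periods is at most $\sqrt{\rho_+}+\sigma\sin\theta$. Here $\sigma^2$ is the variance of its residual, and $\rho$ is the covariance of the residual with its reflection in time. Both are historical moments, and the bound involves neither the horizon nor the latent dimension.

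For every $\theta$, a semidefinite program gives exactly the response curves compatible with the historical autocovariances. It yields exactly optimal finite-sample intervals in Gaussian linear models. For reversible dynamics we give a necessary and sufficient condition for non-parametric identification, and intervals that are optimal for weak treatments with no nuisance rate conditions. Finally, we determine the minimax exponent at every $\theta<\pi/2$.

## 1 Introduction

A retailer tries a loyalty offer for a month and must decide whether it will pay off over three years. A government pilots a training program and cares about earnings a decade later. In both cases the treatment is new, so its long-term outcome has never been observed, while long records of other units are plentiful.

The surrogate index of Athey et al. (2019) joins the two sources. It predicts the long-term outcome from short-term variables in the historical data, and then measures the effect of the treatment on that prediction. Battocchi et al. (2021) showed how to remove the effects of older, adaptively assigned treatments from the index, and obtained root-$n$ inference under rate conditions on several nuisance functions. Both methods need surrogacy (Prentice, 1989). In the dynamic setting, the recorded variables must contain the relevant state of the unit.

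But recorded variables are rarely the whole state. Revenue is a noisy measure of loyalty, and an offer may build goodwill that appears in purchases only later. An index that predicts well in the historical data can then be badly biased for a new treatment. The usual check is to wait for that treatment's long-term outcomes.

Our main contribution is a check that needs no such outcomes. We apply the index to each historical trajectory twice, once forward and once backward in time, and compute the covariance of the two residuals. If the latent dynamics are reversible, this covariance *equals* the squared worst-case bias over all novel treatments of unit strength. In general the bound on the bias acquires one extra term, $\sigma\sin\theta$, which cannot be reduced (Theorem 4.1).

Three further results describe the limits of the problem:

- For every $\theta$ we find all response curves compatible with the historical autocovariances, and the optimal interval in Gaussian linear models with any number of hidden coordinates (Theorem 5.1).
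- For $\theta=0$ we characterize identification and construct exactly adaptive intervals for weak treatments, with no completeness or smoothness conditions (Theorem 6.1).
- Any bound $\theta<\pi/2$ permits consistent estimation from a fixed fraction of a long horizon, and we find the best exponent (Theorem 7.1).

The price is stationary historical dynamics and two stated bounds, one on $\theta$ and one on the strength of the treatment. The angle does not depend on the treatment, the index or the horizon, and it is zero for a large class of latent factor models.

Existing relaxations of surrogacy use other information. Proximal methods require bridge functions and completeness conditions (Imbens et al., 2025; Hung and Chen, 2026). Lal et al. (2026) use many noisy proxies of a low-dimensional linear state. Bibaut et al. (2024) and Hartog et al. (2026) use collections of completed long-term experiments. Omitted-variable bounds (Chernozhukov et al., 2022) ask the analyst to guess how much residual variance the latent variables explain. We bound that quantity from data, and identify it when $\theta=0$.

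Several of our tools have a history:

- The identity at $\theta=0$ is the reflection positivity of Osterwalder and Schrader (1973). Burke and Rosenblatt (1958) used reversibility to characterize Markovian functions of a Markov chain, and Heckman and Robb (1985) used time symmetry in program evaluation.
- Our angle is a discrete-time sector condition (see Komorowski et al., 2012). Its operator class is due to Arlinskii (1987); see also Arlinskii and Zagrebnov (2010).
- Section 5 is related to stochastic realization theory (Lindquist and Picci, 2015) and to the Gram-matrix method of Taylor et al. (2017).
- The passage from a convex parameter set to optimal intervals follows Donoho (1994) and Armstrong and Kolesár (2018).
- The arcsine exponent at $\theta=0$ appears in a deterministic extrapolation theorem of Brown and Grabovsky (2024).

## 2 Problem and Methodology

Consider a firm that records a vector $X_t$ for each customer in each period. It cares about an outcome $\bar Y$ accumulated over periods $0,\dots,M$. A novel treatment is randomized in period $0$, and only the window $W=(X_0,\dots,X_k)$, with $k<M$, is observed afterwards. We propose three steps.

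1. Fit an index $h(W)$ on part of the historical data.
2. On the remaining historical units, compute the residual $R=\bar Y-h(W)$ from $(X_0,X_1,\dots,X_M)$. Compute the *reflected residual* $R^{\leftarrow}$ by applying the same formula to $(X_0,X_{-1},\dots,X_{-M})$. Estimate
$$\rho(h)=\operatorname{Cov}(R,R^{\leftarrow}),\qquad \sigma^2(h)=\operatorname{Var}(R).$$
3. Estimate the treatment effect on $h(W)$ in the experiment. Widen its confidence interval by the bias bound obtained from $\rho$ and $\sigma$.

### 2.1 A two-period example

Let $X_t=S_t$ be scalar, with unit variance and autocorrelations $C_1,C_2$. Take $k=0$ and $\bar Y=S_0+S_1$. The regression index leaves the residual $R=S_1-C_1S_0$, so
$$\rho=C_2-C_1^2,\qquad \sigma^2=1-C_1^2.$$
Below, the $\xi_t$ are independent standard normal shocks.

**Noisy measurement.** Let $S_t=\sqrt r\,U_t+\sqrt{1-r}\,\xi_t$, where the latent $U_t$ is a standardized Gaussian autoregression with coefficient $\mu$. The part of the residual that a treatment can move is
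$$\mathbb E[R\mid U_0,\xi_0]=\mu\sqrt{r(1-r)}\,\big(\sqrt{1-r}\,U_0-\sqrt r\,\xi_0\big).$$
Its variance is $\mu^2r(1-r)$, which equals $C_2-C_1^2$. The reflected covariance measures the vulnerability of the index exactly, and no latent model has to be fitted.

**Delayed response.** Now let the $U_t$ be independent standard normals, and let
$$S_{t+1}=\lambda S_t+\sigma\,(U_t\sin\theta+\xi_{t+1}\cos\theta),\qquad \sigma^2=1-\lambda^2. \tag{1}$$
For every $\theta$ the recorded process is the same Gaussian autoregression. It passes every test of the Markov property, and $\rho=0$. Yet $\mathbb E[R\mid S_0,U_0]=\sigma\sin\theta\,U_0$, so a treatment that moves $U_0$ has an effect that the index misses. This is possible because $U$ leads $S$ while $S$ does not lead $U$.

Theorem 4.1 shows that these two terms together bound the bias in every latent model and at every horizon.

## 3 Formal Setting

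Each historical unit follows a stationary Markov chain $(H_t)_{t\in\mathbb Z}$ on a standard Borel space, with law $\pi$ and transition operator $P$. We record $X_t=x(H_t)\in\mathbb R^p$. The state space, $\pi$, $P$ and $x$ are unknown, and the chain need not mix. Every stationary process has this form, with $H_t$ its whole past.

The long-term outcome is $\bar Y=\sum_{t=0}^M y_t(X_t)$. Unless stated otherwise, we observe $(X_{-M},\dots,X_M)$ for $n_o$ independent historical units, and $W$ for $n$ independent units in each experimental arm.

**Notation.** Expectations without a subscript refer to the historical population, and $\mathbb E_1,\mathbb E_0$ to the two arms. Norms and inner products are those of $L^2(\pi)$. All recorded variables, outcomes and indices are square integrable. For $\alpha\in(0,1/2)$, $z$ is the upper $\alpha$ quantile of the standard normal law.

**Assumption 1 (Latent invariance).** In arm $d\in\{0,1\}$, the state $H_0$ has a density $q_d\in L^2(\pi)$ with respect to $\pi$. It then evolves according to $P$.

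**Assumption 2 (Treatment strength).** $\|q_1-q_0\|\le\Gamma$.

The target is $\tau=\mathbb E_1\bar Y-\mathbb E_0\bar Y$. The treatment may act on unrecorded variables, and the experimental population may differ from the historical one.

For the third assumption, let
$$D(f)=\|f\|^2-\|Pf\|^2=\mathbb E\operatorname{Var}(f(H_1)\mid H_0).$$

**Assumption 3 (Irreversibility angle at most $\theta$).** For all $f,g\in L^2(\pi)$,
$$\cos\theta\,\big|\langle Pf,g\rangle-\langle f,Pg\rangle\big|\le\sin\theta\,\sqrt{D(f)D(g)}. \tag{2}$$

Thus $\tan\theta$ bounds the lead–lag asymmetry of any two latent variables, relative to their innovations. At $\theta=\pi/2$ the assumption is empty. We use (2) to define the angle of any contraction on a real Hilbert space.

**Lemma 3.1 (Computing the angle).**

(a) A chain has angle $0$ if and only if it is reversible.

(b) Condition (2) is preserved by finite products of independent chains, and by mixtures over a time-invariant type.

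(c) A Gaussian chain $H_{t+1}=BH_t+\text{noise}$ with stationary law $N(0,I)$ has the same angle as the matrix $B^\top$. In general coordinates, with state covariance $\Sigma_H$ and invertible noise covariance $\Omega$,
$$\tan\theta=\big\|\Omega^{-1/2}(B\Sigma_H-\Sigma_HB^\top)\Omega^{-1/2}\big\|_{\rm op}.$$

Fixed effects, independent shocks, two-state chains, birth–death chains and stationary diffusions on the line are all reversible. Hence $\theta=0$ covers arbitrary nonlinear measurements of any number of such factors, provided the factors are independent given the unit's type.

**Dynamic adjustment.** Older treatments can be part of the chain. Write $H_t=(Z_t,T_t)$, where $T_t$ is the old treatment chosen in period $t$. Let $V_t(Z_t)$ be the expected sum of the per-period outcomes $Y_t,\dots,Y_M$ when no old treatment is given from period $t$ on. Define the blip $\gamma_t=Y_t+\mathbb E[V_{t+1}\mid H_t]-V_t$, with $V_{M+1}=0$. Telescoping gives
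$$\mathbb E\Big[\sum_{t=0}^M(Y_t-\gamma_t)\,\Big|\,H_0\Big]=V_0(Z_0).$$

Suppose each blip is a function of $X_t$. This holds in a linear system, whichever coordinates of $Z_t$ are hidden. Then $y_t=Y_t-\gamma_t$ makes $\tau$ the effect under zero future treatments, which is the target of Battocchi et al. (2021). We treat the $y_t$ as known. Using independent estimates $\hat y_t$ changes the target by at most $\Gamma\sum_t\|\hat y_t-y_t\|$.

## 4 Auditing a Surrogate Index with Historical Data

For any index $h$, put $b=\mathbb E[R\mid H_0]-\mathbb ER$ and $\beta(h)=\|b\|$. By Assumption 1,
$$\big|\tau-(\mathbb E_1h-\mathbb E_0h)\big|=|\langle q_1-q_0,b\rangle|\le\Gamma\beta(h). \tag{3}$$
This bound is attained whenever $\Gamma\le2$. Indeed, every mean-zero $g$ with $\|g\|\le2$ is the difference of the densities
$$q_1=1-\mathbb Eg_++g_+,\qquad q_0=1-\mathbb Eg_++g_-. \tag{4}$$
So $\beta(h)$ is the worst-case bias per unit of strength. Call $h$ *additive* if $h(W)=\sum_{t\le k}h_t(X_t)$, for arbitrary functions $h_t$. When $k=0$, as in Battocchi et al. (2021), every index is additive.

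**Theorem 4.1 (Reflection bound).** Let Assumption 3 hold. For every additive index,
$$\cos\theta\,|\beta^2-\rho|\le\sin\theta\;\beta\sqrt{\sigma^2-\beta^2}, \tag{5}$$
and consequently
$$\boxed{\ \beta(h)\le\sqrt{\rho(h)_+}+\sigma(h)\sin\theta.\ } \tag{6}$$
If $\theta=0$, then $\beta(h)^2=\rho(h)$ for every index, additive or not.

For every $\theta$, equality holds in (6) in model (1). It also holds in the limit $M\to\infty$ for discounted outcomes, at every discount factor, in a model with the same historical law as (1).

Under reversibility, an index is therefore unbiased for *every* novel treatment if and only if the single historical equation $\rho(h)=0$ holds. At the other extreme, $\theta=\pi/2$, model (1) shows that even exactly Markov historical data cannot improve on the trivial bound $\beta\le\sigma$. Some restriction on the latent dynamics is thus necessary.

Let $\hat\tau(h)$ be the difference between the arm averages of $h(W)$. Let $\hat\rho$ and $\hat\sigma^2$ be the unbiased historical sample covariance and variance.

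**Corollary 4.2 (Finite-sample inference with any learner).** Let Assumptions 1–3 hold and let $n_o\ge2$. Suppose $h$ was trained on separate units, is additive if $\theta>0$, and satisfies $|h|,|R|\le\kappa$. Put $\epsilon=4\kappa^2\sqrt{\log(4/\alpha)/(n_o-1)}$. With probability at least $1-\alpha$,
$$|\hat\tau(h)-\tau|\le2\kappa\sqrt{\frac{\log(4/\alpha)}n}+\Gamma\Big(\sqrt{(\hat\rho+\epsilon)_+}+\sin\theta\sqrt{\hat\sigma^2+\epsilon}\Big).$$

The learner need not be consistent. The same term covers its error and the failure of surrogacy.

The order $n_o^{-1/4}$ is unavoidable, even at $\theta=0$. Take $k=0$, $\bar Y=X_1$ and
$$X_t=\operatorname{sign}\big(eU+\sqrt{1-e^2}\,\xi_t\big),$$
where $U$ is a standard normal fixed effect. Shift $(U,\xi_0)$ by a small fixed multiple of $(\sqrt{1-e^2},-e)$. The law of $W$ is unchanged, while $\tau\asymp e$. The historical law is within Kullback–Leibler divergence $-\frac12\log[(1+2e^2)(1-e^2)^2]=O(e^4)$ of the law at $e=0$. Hence a small multiple of $n_o^{-1/4}$ cannot be reliably distinguished from $e=0$.

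## 5 Sharp Identification and the Linear Markovian Model

The bound (6) uses two historical moments. We now extract everything that second moments contain. The vector $X_t$ may include any transformations of the raw records, so we write $\bar Y=y^\top(X_0,\dots,X_M)$.

Suppose the history gives $C_t=\operatorname{Cov}(X_t,X_0)$ for $t\le L$, where $k\le L\le M$. It may be shorter than the horizon. A longer history is covered by padding $y$ with zeros. The *response curve* of a treatment is $\Delta=(\mathbb E_1X_t-\mathbb E_0X_t)_{t\le M}$, so that $\tau=y^\top\Delta$. Write $\Delta_W$ for its first $k+1$ blocks.

For a real symmetric matrix $G=(G_{st})_{0\le s,t\le M}$ with $p\times p$ blocks, let $G^{ab}=(G_{s+a,t+b})_{0\le s,t<M}$. Let $\mathcal G_\theta$ be the set of $G\succeq0$ such that
$$G_{t0}=C_t\ \ (t\le L),\qquad G^{00}\succeq G^{11},\qquad i\cos\theta\,(G^{10}-G^{01})\preceq\sin\theta\,(G^{00}-G^{11}). \tag{7}$$
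Define
$$\mathcal D_\theta=\{\Delta:\ \Delta\Delta^\top\preceq\Gamma^2G\ \text{ for some }G\in\mathcal G_\theta\}.$$
By a Schur complement, all of these are linear matrix inequalities.

A *linear model* is a Gaussian chain as in Lemma 3.1(c), of any finite dimension, with $x$ linear. Its arms start from $N(a_0,I)$ and $N(a_1,I)$, and we measure strength by $|a_1-a_0|\le\Gamma$. This is a Gaussian version of the linear Markovian example of Battocchi et al. (2021), with any number of coordinates hidden.

**Theorem 5.1 (Sharp identification and optimal intervals).** Let $\theta\in[0,\pi/2]$.

(i) Under Assumptions 1–3, the response curve lies in $\mathcal D_\theta$. The same holds in every linear model with angle at most $\theta$.

(ii) Every $\Delta\in\mathcal D_\theta$ is the response curve of a linear model with autocovariances $C_0,\dots,C_L$, angle at most $\theta$ and dimension at most $p(M+1)$. If $\Gamma\le2$, it also arises on the same chain from a treatment satisfying Assumption 2.

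(iii) Consider all linear models with these autocovariances and angle at most $\theta$. Suppose there is at least one, and that $\Sigma=\operatorname{Var}(W)$ is invertible. For a weight vector $w$ on the window, let $r_w=y-(w,0)$. Then
$$\ell^*:=\min_w\Big\{\Gamma\max_{G\in\mathcal G_\theta}\sqrt{r_w^\top Gr_w}+z\sqrt{\tfrac2n\,w^\top\Sigma w}\Big\}
=\max\Big\{y^\top\Delta:\ \Delta\in\mathcal D_\theta,\ \Delta_W^\top\Sigma^{-1}\Delta_W\le\tfrac{2z^2}n\Big\}. \tag{8}$$
For a minimizing $w$, the interval $\hat\tau(w^\top W)\pm\ell^*$ misses $\tau$ on each side with probability at most $\alpha$, in every such model. No interval of smaller fixed length, centered at any estimator, has this property.

Although the latent dimension is unbounded, the problem reduces to one semidefinite program of size $O(pM)$. For Gaussian data with an unshifted control arm, fixing $\Delta_W$ at the observed short-term effects gives the exact identified set of $\tau$ among linear models. For other data, the bounds remain valid and are the best available from these moments. An empty $\mathcal G_\theta$ refutes the proposed angle.

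## 6 Reversible Dynamics: Non-Parametric Identification and Adaptive Inference

When $\theta=0$, the reflected covariance is a convex loss whose value is the squared worst-case bias per unit of strength. We can therefore train the index on it, in place of the usual prediction loss.

For inference we consider treatments whose effects are comparable to the sampling noise, as is common in online experiments. Fix $\Gamma_0>0$, and let $\mathcal Q_n$ be the set of pairs of densities with
$$\|q_1-q_0\|\le\Gamma_0/\sqrt n,\qquad \|q_0-1\|\le\Gamma_0/\sqrt n.$$

Fix bounded functions $h_1=0,h_2,\dots$ that are dense in $L^2$ of every law of $W$. Rational step functions on rational boxes will do.

**Algorithm 1 (Time-reflected surrogate index).**

1. Put $m=\min(n,n_o)$ and $\epsilon=m^{-1/4}$. The candidates are the $h_j$ with $j\le m$ and $\sup|h_j|\le\log m$.
2. With $\hat v(h)$ the historical sample variance of $h$, choose a candidate $\hat h$ minimizing
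$$\hat J(h)=\Gamma_0\sqrt{(\hat\rho(h)+\epsilon)_+}+z\sqrt{2(\hat v(h)+\epsilon)}.$$
3. Return $\hat\tau(\hat h)\pm\hat J(\hat h)/\sqrt n$.

**Theorem 6.1 (Identification and exact adaptation).** Let the chain be reversible and let $|\bar Y|\le1$.

(i) The historical law and the laws of $W$ in the two arms determine $\tau$, for every treatment satisfying Assumption 1, if and only if $\inf_h\rho(h)=0$.

(ii) Let $n,n_o\to\infty$ at any relative speed. The interval of Algorithm 1 misses $\tau$ on each side with probability at most $\alpha+o(1)$, uniformly over all reversible models and over $\mathcal Q_n$. In each fixed model, $\sqrt n$ times its half-length converges in probability to
$$J^*=\inf_h\Big\{\Gamma_0\sqrt{\rho(h)}+z\sqrt{2\operatorname{Var}h}\Big\}.$$

(iii) Fix any reversible model and any $\ell<J^*$. No interval can have both these error guarantees and half-length at most $\ell/\sqrt n$ with probability tending to one, uniformly over $\mathcal Q_n$. This remains true if the latent model is known.

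Coverage is uniform over the whole class, and the length is optimal at each member. Knowing the latent model would not shorten the interval to first order.

The condition in (i) concerns only the historical law. By the Cayley–Hamilton theorem it holds whenever there are at most $k+1$ latent states, however poorly they are measured.

## 7 The Minimax Rate at Each Angle

The history may fail to certify any index. The last result shows what can be guaranteed in the worst case.

Let $\bar Y=(M+1)^{-1}\sum_{t=0}^MY_t$, where $Y_t\in[-1,1]$ is a coordinate of $X_t$. Let $\mathcal R_n$ be the minimax value of $\mathbb E|\hat\tau-\tau|$ over all models satisfying Assumptions 1–3, when the estimator knows the entire historical law.

**Theorem 7.1 (Minimax exponent).** Fix $\Gamma>0$ and $\theta\in[0,\pi/2)$. Suppose $k/M\to c\in(0,1)$, $k/\log n\to\infty$ and $\log M=o(\log n)$. Then
$$\mathcal R_n=n^{-e(\theta,c)+o(1)},\qquad e(\theta,c)=\frac1\pi\arcsin\!\Big(c^{\pi/(\pi-2\theta)}\Big).$$
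The upper bound is attained by a linear index that uses no historical data. For $\theta>0$, the lower bound holds even when the historical records are independent fair coin flips.

For example, observing half the horizon gives $n^{-1/6+o(1)}$ under reversibility, and the exponent falls to zero as $\theta\to\pi/2$. These slow rates explain the role of the history: Sections 4–6 use it to certify that the system at hand is easier than the worst case.

**Scope.** The data cannot supply upper bounds on $\theta$ or $\Gamma$, so results should be reported over a range of values. For $\theta>0$ we have not characterized the extra information in non-Gaussian higher moments. Non-stationary histories are not covered, and we report no empirical evaluation.

## A Proof of Lemma 3.1

Part (a) is the statement $P=P^*$. For the rest we may assume $\theta<\pi/2$. Put $K=\tan\theta$.

**Part (b).** Mixtures and orthogonal sums preserve (2), by Cauchy–Schwarz.

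For products, note that (2) is equivalent to
$$\pm i(P-P^*)\preceq K(I-P^*P)$$
on the complexified space. To see this, test on $f+ig$ and rescale $f$ and $g$. Also, $\pm(P+P^*)\preceq I+P^*P$ always holds.

If $\pm X\preceq A$ and $\pm X'\preceq A'$, then $\pm X\otimes X'\preceq A\otimes A'$, because
$$2(A\otimes A'\mp X\otimes X')=(A+X)\otimes(A'\mp X')+(A-X)\otimes(A'\pm X').$$
Let $P$ and $Q$ satisfy (2), and apply this fact to both terms of
$$2i(P\otimes Q-P^*\otimes Q^*)=i(P-P^*)\otimes(Q+Q^*)+(P+P^*)\otimes i(Q-Q^*).$$
With either sign, the left side is bounded by
$$K\big[(I-P^*P)\otimes(I+Q^*Q)+(I+P^*P)\otimes(I-Q^*Q)\big]=2K(I-P^*P\otimes Q^*Q).$$
This is (2) for $P\otimes Q$.

**Part (c).** By Mehler's formula, $P$ acts on the Hermite polynomials of degree $j$ as $(B^\top)^{\otimes j}$ restricted to symmetric tensors. By (b), the chain satisfies (2) if $B^\top$ does. The case $j=1$ gives the converse.

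For linear functions $f^\top H$ and $g^\top H$, the asymmetry in (2) is $f^\top(B\Sigma_H-\Sigma_HB^\top)g$, and $D(f)=f^\top\Omega f$. This gives the formula. ∎

## B Proofs of Results in Section 4

**Lemma B.1.** If (2) holds with $K=\tan\theta<\infty$, then for all $u,v$,
$$\|Pu-P^*v\|^2\le\|u-v\|^2+K^2D(u).$$

*Proof.* For $0<r<1$, the operator $rP$ also satisfies (2), and $I+rP$ is invertible. Letting $r\uparrow1$, it suffices to treat the case where $I+P$ is invertible.

Define $g$ by $(I+P)g=(I+P)u-(I+P^*)v$. Factoring the difference of squares gives
$$\|Pu-P^*v\|^2-\|u-v\|^2=\big\langle(I+P)g,\ (I-P^*)v-(I-P)u\big\rangle.$$
Since $I+P$ and $I-P$ commute,
$$\langle(I+P)g,(I-P^*)v\rangle=\langle(I-P)g,(I+P^*)v\rangle=\langle(I-P)g,(I+P)(u-g)\rangle.$$
The difference of squares therefore equals
$$2\big(\langle g,Pu\rangle-\langle Pg,u\rangle\big)-D(g)\le2K\sqrt{D(u)D(g)}-D(g)\le K^2D(u).\qquad∎$$

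### B.1 Proof of Theorem 4.1

Given $H_0$, the forward and backward paths are independent Markov chains with operators $P$ and $P^*$. Hence
$$\rho=\langle b,b^{\leftarrow}\rangle,\qquad b^{\leftarrow}=\mathbb E[R^{\leftarrow}\mid H_0]-\mathbb ER^{\leftarrow}.$$
If $\theta=0$, the two paths have the same conditional law. Then $b^{\leftarrow}=b$ and $\rho=\beta^2$ for every index. If $\theta=\pi/2$, both inequalities follow from $\beta\le\sigma$.

**Proof of (5).** For an additive index, write $R-\mathbb ER=\sum_{t=0}^Mf_t(H_t)$ with each $f_t$ centered. Define $u_M=v_M=f_M$ and
$$u_t=f_t+Pu_{t+1},\qquad v_t=f_t+P^*v_{t+1}.$$
Then $u_0=b$ and $v_0=b^{\leftarrow}$. The martingale decomposition
$$R-\mathbb ER=u_0(H_0)+\sum_{t=1}^M\big(u_t(H_t)-Pu_t(H_{t-1})\big)$$
gives $\sigma^2=\beta^2+\sum_{t=1}^MD(u_t)$.

By Lemma B.1, $\|u_t-v_t\|^2\le\|u_{t+1}-v_{t+1}\|^2+K^2D(u_{t+1})$. Summing over $t$ yields
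$$\|b-b^{\leftarrow}\|^2\le K^2(\sigma^2-\beta^2).$$
Since $\beta^2-\rho=\langle b,b-b^{\leftarrow}\rangle$, inequality (5) follows.

**Proof of (6).** Write $\beta=\sigma\sin\psi$ with $\psi\in[0,\pi/2]$. If $\psi\le\theta$ there is nothing to prove. Otherwise (5) gives
$$\sigma^2\sin^2(\psi-\theta)\le\sigma^2\sin\psi\,\sin(\psi-\theta)\le\rho\cos\theta\le\rho_+.$$
Now use $\sin\psi\le\sin(\psi-\theta)+\sin\theta$.

**Sharpness.** For $|\lambda|<1$ and $0\le\mu<1$, take the Gaussian chain $H=(S,U)$ with stationary law $N(0,I)$ and
$$B=\begin{pmatrix}\lambda&c_0\\0&\mu\end{pmatrix},\qquad c_0=\sin\theta\sqrt{(1-\lambda^2)(1-\mu^2)}.$$
Its noise covariance $\Omega=I-BB^\top$ is positive semidefinite, with determinant $(1-\lambda^2)(1-\mu^2)\cos^2\theta$. For $\theta<\pi/2$, Lemma 3.1(c) shows that the tangent of its angle is $c_0/\sqrt{\det\Omega}=\tan\theta$.

We have $\operatorname{Cov}(S_t,S_0)=\lambda^t$. So the innovations $\eta_t=S_t-\lambda S_{t-1}$ are independent with variance $1-\lambda^2$. Moreover, $\mathbb E[\eta_t\mid H_0]=c_0\mu^{t-1}U_0$ for $t\ge1$.

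The regression index $\mathbb E[\bar Y\mid S_0]$ leaves a residual independent of the recorded past, so $\rho=0$. The case $\mu=0$, $M=1$ is model (1), where $\beta=\sigma\sin\theta$. For $\mu>0$ and $\bar Y=\sum_{t\le M}\mu^tS_t$, the residual converges in $L^2$ to a nonzero multiple of $\sum_{t\ge1}\mu^{t-1}\eta_t$. Hence
$$\frac\beta\sigma\to\frac{c_0/(1-\mu^2)}{\sqrt{(1-\lambda^2)/(1-\mu^2)}}=\sin\theta.\qquad∎$$

### B.2 Proof of Corollary 4.2

Both $\hat\rho$ and $\hat\sigma^2$ are U-statistics of order two, with kernels in an interval of length $4\kappa^2$. By Hoeffding (1963), each falls more than $\epsilon$ below its mean with probability at most
$$\exp\big(-2\lfloor n_o/2\rfloor\epsilon^2/(16\kappa^4)\big)\le\alpha/4.$$
Also, $\hat\tau(h)$ deviates from its mean by more than $t$ with probability at most $2\exp(-nt^2/(4\kappa^2))$. At the stated value of $t$ this is $\alpha/2$. Combine these bounds with (3) and (6). ∎

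## C Proof of Theorem 5.1

The following lemma is a finite-dimensional form of the Friedrichs extension.

**Lemma C.1.** Let $V$ be a subspace of a Euclidean space $E$. Let $P:V\to E$ be a linear contraction satisfying (2) on $V$. Then $P$ extends to a contraction on $E$ satisfying (2).

*Proof.* Let $N=((I+P)V)^\perp$. For $f\in V$ and $u\in N$, set $\tilde P(f+u)=Pf-u$. For $f,f'\in V$ and $u,u'\in N$, orthogonality gives
$$\|f+u\|^2-\|Pf-u\|^2=D(f),$$
$$\langle Pf-u,f'+u'\rangle-\langle f+u,Pf'-u'\rangle=\langle Pf,f'\rangle-\langle f,Pf'\rangle.$$
Since $D(f)\ge0$, the first identity shows that $\tilde P$ is well defined and contractive. The two identities together give (2).

It remains to show $V+N=E$. If $e\perp V+N$, then $e=(I+P)f$ for some $f\in V$. Therefore $\|e\|^2=2\langle f,e\rangle-D(f)\le0$. ∎

**Part (i).** Let $e_{t,j}=P^t(x_j-\mathbb Ex_j)$, and let $G$ be the Gram matrix of these functions. Then $G\succeq0$ and $G_{t0}=C_t$.

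Let $f$ and $f'$ be combinations of the $e_{t,j}$ with $t<M$, with coefficient vectors $u$ and $u'$. Then
$$D(f)=u^\top(G^{00}-G^{11})u,\qquad\langle Pf,f'\rangle-\langle f,Pf'\rangle=u^\top(G^{10}-G^{01})u'. \tag{9}$$
As in Appendix A, contractivity and (2) on this span are equivalent to the two inequalities in (7). So $G\in\mathcal G_\theta$.

Next, $\Delta_{t,j}=\langle g,e_{t,j}\rangle$ with $g=q_1-q_0$. In a linear model the same holds with $g(H)=(a_1-a_0)^\top H$. In both cases $\|g\|\le\Gamma$. Hence $(r^\top\Delta)^2\le\Gamma^2r^\top Gr$ for every $r$.

**Part (ii).** Choose $G\in\mathcal G_\theta$ with $\Delta\Delta^\top\preceq\Gamma^2G$. Realize it as the Gram matrix of vectors $e_{t,j}$ spanning a Euclidean space $E$ of dimension at most $p(M+1)$.

On $V=\operatorname{span}\{e_{t,j}:t<M\}$, define $Pe_{t,j}=e_{t+1,j}$. By (7) and (9), this is a well-defined contraction satisfying (2). Extend it by Lemma C.1, and put $B=\tilde P^\top$.

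Take the Gaussian chain with matrix $B$ and noise covariance $I-BB^\top$, and record $X_{t,j}=e_{0,j}^\top H_t$. Its angle is at most $\theta$ by Lemma 3.1(c). Its autocovariances are $G_{t0}$, because $\mathbb E[X_{t,j}\mid H_0]=e_{t,j}^\top H_0$.

The inequality $\Delta\Delta^\top\preceq\Gamma^2G$ says that $e_{t,j}\mapsto\Delta_{t,j}$ defines a linear functional of norm at most $\Gamma$. Represent it by a vector $a$. Arms with $a_1-a_0=a$ then have response curve $\Delta$. If $\Gamma\le2$, so do the arms (4) with $g(H)=a^\top H$.

**Part (iii).** The diagonal blocks of any $G\in\mathcal G_\theta$ are dominated by $C_0$. Hence $\mathcal D_\theta$ is compact, convex and symmetric. Let $\mathcal E=\{e:e^\top\Sigma^{-1}e\le2z^2/n\}$. The expression minimized in (8) equals
$$\max_{\Delta\in\mathcal D_\theta,\ e\in\mathcal E}\ \big\{y^\top\Delta+w^\top(e-\Delta_W)\big\}.$$
It is continuous and coercive in $w$, so the minimum is attained. Exchanging minimum and maximum by the minimax theorem forces $e=\Delta_W$, which proves (8).

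The estimator $\hat\tau(w^\top W)$ is Gaussian with variance $2w^\top\Sigma w/n$. By (i), its absolute bias is at most the first term in (8). This proves both error guarantees.

Now suppose some interval $\hat\tau\pm\ell$ with $\ell<\ell^*$ has these guarantees. Realize a maximizer $\Delta$ of (8) as in (ii), with shift $a$. Choose $s<1$ with $s\ell^*>\ell$, and compare the two experiments
$$(a_1,a_0)=\pm(sa/2,\,-sa/2).$$
Their effects are $\pm s\ell^*$. So the sign of $\hat\tau$ distinguishes them with error probabilities summing to at most $2\alpha$.

However, the two data laws are Gaussian with a common covariance, at squared Mahalanobis distance $2ns^2\Delta_W^\top\Sigma^{-1}\Delta_W<4z^2$. By the Neyman–Pearson lemma, every test has error sum greater than $2\alpha$. This is a contradiction. ∎

## D Proof of Theorem 6.1

We work with centered functions. Put $v=\mathbb E[\bar Y\mid H_0]-\mathbb E\bar Y$ and $\mathcal Th=\mathbb E[h(W)\mid H_0]$, so that $\mathcal T^*g=\mathbb E[g(H_0)\mid W]$. By Theorem 4.1, $\rho(h)=\|v-\mathcal Th\|^2$.

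**Part (i).** Suppose $\rho(h^{(j)})\to0$ along some sequence. Then (3) gives
$$\tau=\lim_j\big(\mathbb E_1h^{(j)}-\mathbb E_0h^{(j)}\big)$$
in every reversible model with this historical law.

If the infimum is positive, let $g$ be the normalized component of $v$ orthogonal to the range of $\mathcal T$. Then $\mathcal T^*g=0$ and $\langle g,v\rangle>0$. With the densities (4), the experiments $(q_1,q_0)$ and $(q_0,q_0)$ have the same observable law and different effects.

**Part (ii).** By Hoeffding's inequality and a union bound, the errors of $\hat\rho$ and $\hat v$ over all candidates are $O(m^{-1/2}\log^{5/2}m)\le\epsilon/2$ with probability $1-o(1)$, uniformly in the model. Condition on historical data in this event.

Let $J(h)$ be the expression minimized in the definition of $J^*$. For all candidates, $J\le\hat J\le J+O(\sqrt\epsilon)$. The functional $J$ is continuous in $L^2$, and each $h_j$ is eventually a candidate. Therefore $\hat J(\hat h)\to J^*$.

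By (3), $\sqrt n$ times the absolute bias is at most the first term of $\hat J(\hat h)$. For large $m$, in either arm,
$$\operatorname{Var}_d\hat h\le\operatorname{Var}\hat h+4\|q_d-1\|\log^2m\le\hat v(\hat h)+\epsilon.$$
Thus the sampling error, multiplied by $\sqrt n$, has variance $s^2\le w^2:=2(\hat v(\hat h)+\epsilon)$. It is a sum of independent centered terms bounded by $2\log m/\sqrt n$.

If $s\le z\sqrt\alpha\,w$, Chebyshev's inequality bounds each tail beyond $zw$ by $\alpha$. Otherwise, the Berry–Esseen theorem bounds it by $\alpha+O(\log m/\sqrt{n\epsilon})=\alpha+o(1)$.

**Part (iii).** The minimax argument of Appendix C, applied to weakly compact balls, gives
$$J^*=\inf_h\big\{\Gamma_0\|v-\mathcal Th\|+\sqrt2z\|h\|\big\}=\max\big\{\langle g,v\rangle:\ \|g\|\le\Gamma_0,\ \|\mathcal T^*g\|\le\sqrt2z\big\}.$$
Shrink a maximizer slightly and approximate it in $L^2$. This gives a bounded mean-zero $g$ with
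$$\|g\|<\Gamma_0,\qquad \|\mathcal T^*g\|<\sqrt2z,\qquad \langle g,v\rangle>\ell.$$

For large $n$, the two experiments
$$q_1=1\pm\frac g{2\sqrt n},\qquad q_0=1\mp\frac g{2\sqrt n}$$
belong to $\mathcal Q_n$ and have effects $\pm\langle g,v\rangle/\sqrt n$. Put $s=\mathcal T^*g$, which is bounded. Their log-likelihood ratio is
$$n^{-1/2}\Big(\sum_{\rm treated}s(W_i)-\sum_{\rm control}s(W_i)\Big)+O(n^{-1/2}).$$
It converges in law to $N(\pm\|s\|^2,2\|s\|^2)$ under the two experiments. So the smallest error sum of any test tends to $2\Phi(-\|s\|/\sqrt2)>2\alpha$, where $\Phi$ is the normal distribution function.

An interval with the stated properties would give an error sum of at most $2\alpha+o(1)$, through the sign of its midpoint. This is a contradiction. ∎

## E Proof of Theorem 7.1

### E.1 Upper bound

**Reduction to a moment problem.** For a complex unit vector $f$, put $\lambda=\langle Pf,f\rangle$. The operator form of (2) gives $2|\operatorname{Im}\lambda|\le\tan\theta\,(1-\|Pf\|^2)$. So the numerical range of $P$ lies in
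$$\mathcal L=\{\lambda:\ |\lambda|\le1,\ 2|\operatorname{Im}\lambda|\le\tan\theta\,(1-|\lambda|^2)\}.$$
Crouzeix and Palencia (2017) prove that, for any bounded Hilbert space operator $P$ and polynomial $r$, the norm $\|r(P)\|$ is at most $1+\sqrt2$ times the supremum of $|r|$ on the numerical range.

Put $\epsilon=n^{-1/2}$ and $\bar r(\lambda)=(M+1)^{-1}\sum_{t\le M}\lambda^t$. The index $\operatorname{Re}\sum_{t\le k}w_tY_t$ then has risk at most a constant times
$$\sup_{\lambda\in\mathcal L}\Big|\bar r(\lambda)-\sum_{t\le k}w_t\lambda^t\Big|+\epsilon\sum_{t\le k}|w_t|.$$
By the minimax theorem, the infimum over $w$ equals the maximum of $|\int\bar r\,d\nu|$ over complex measures $\nu$ on $\mathcal L$ satisfying
$$\|\nu\|\le1,\qquad |m(t)|\le\epsilon\ \ (t\le k),\qquad\text{where } m(t)=\int\lambda^td\nu.$$
It suffices to bound $|m(t)|$ for $k<t\le M$, uniformly over such $\nu$.

**Analytic continuation.** Fix $\theta'\in(\theta,\pi/2)$ and $\eta\in(0,1/2)$, and put $\phi=\pi/2-\theta'$.

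Write a nonzero $\lambda\in\mathcal L$ as $\pm e^{-s}$ with $|\operatorname{Im}s|\le\pi/2$. Then $|\sin\operatorname{Im}s|\le\tan\theta\,\sinh\operatorname{Re}s$. So there is $\delta>0$ such that $|\lambda|>1-\delta$ implies $|\operatorname{Im}s|\le\tan\theta'\operatorname{Re}s$.

Fix a parity $j\in\{0,1\}$ and define the entire function
$$f(\zeta)=\int_{|\lambda|>1-\delta}(\pm1)^je^{-s\zeta}\,d\nu.$$
It is bounded by one on $|\arg\zeta|\le\phi$. For integers $t\ge\eta k/2$ of parity $j$ and large $n$, we have $|f(t)-m(t)|\le(1-\delta)^t\le\epsilon$.

**Filling the gaps.** Let $x\in[\eta k,(1-\eta)k]$ and $N=\lceil\log n\rceil$. Interpolate $f$ at $2N$ consecutive integers of parity $j$, with $x$ in the central gap. For large $n$ these nodes lie in $[\eta k/2,k]$, so $|f|\le2\epsilon$ at each of them.

Every Lagrange basis polynomial has modulus at most one at $x$. Indeed, rescale to unit spacing, and let $u\in[0,1]$ be the distance from $x$ to an adjacent node. The basis polynomial of that node equals $(1-u/N)\prod_{i=1}^{N-1}(1-u^2/i^2)$, and the moduli decrease for nodes farther out on the same side.

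Hermite's formula, on the circle of radius $\eta k\sin\phi$ about $x$, bounds the interpolation error by
$$\Big(\frac{2N}{\eta k\sin\phi-2N}\Big)^{2N}\le\epsilon$$
for large $n$. Hence $|f|\le(4N+1)\epsilon$ on $[\eta k,(1-\eta)k]$.

**Extrapolation.** The map
$$\zeta\mapsto\chi=\Big(\frac{\zeta-\eta k}{(1-2\eta)k}\Big)^{\pi/(2\phi)}$$
sends the sector $|\arg(\zeta-\eta k)|<\phi$ to the right half-plane, and this interval to $[0,1]$. The harmonic measure of that slit is $\frac2\pi\operatorname{Re}\arcsin(1/\chi)$. The maximum principle for $\log|f|$ gives, for $k<t\le M$,
$$|m(t)|\le\epsilon+\big((4N+1)\epsilon\big)^{\omega},\qquad\omega=\frac2\pi\arcsin\Big[\Big(\frac{(1-2\eta)k}{M-\eta k}\Big)^{\pi/(2\phi)}\Big].$$
Let $n\to\infty$, and then $\eta\downarrow0$ and $\theta'\downarrow\theta$. This proves the upper bound.

### E.2 Lower bound

If $\theta=0$, set $\theta_0=0$. Otherwise fix $\theta_0\in(0,\theta)$. Fix $\phi$ slightly larger than $\pi/2-\theta_0$, and put $a=\pi/(2\phi)$. Define $\Lambda$ by $e^{2\Lambda}=n(k+1)$. Constants below do not depend on $n$.

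**A response that starts late.** On $|\arg\zeta|\le\phi$, $\zeta\ne0$, define
$$f(\zeta)=e^{-\Lambda}\cosh\Big(\frac{2\Lambda}\pi\arccos\big((k/\zeta)^a\big)\Big),\qquad F(\zeta)=f(\zeta)\,\frac{M\zeta}{(\zeta+M)^2}.$$
Because $\cosh$ is even, $f$ is analytic across the cut $[1,\infty)$ of $\arccos$. The real part of $\arccos$ lies in $[0,\pi/2]$ on the closed right half-plane, so $|f|\le1$.

Put $m(t)=e^{-t/M}F(t)$, with $m(0)=0$. Then $|m(t)|\le e^{-\Lambda}$ for $t\le k$, $m(t)>0$ for $t>k$, and
$$m(M)\ge\frac1{8e}\exp\Big(-\frac{2\Lambda}\pi\arcsin\big((k/M)^a\big)\Big). \tag{10}$$

Apply Cauchy's formula to $F$ on the boundary of the sector, where $\int|F(\zeta)|\,|d\zeta|/|\zeta|$ is bounded by a constant. The two rays give conjugate contributions. On the upper ray $\operatorname{Re}(e^{i\theta_0}\zeta)=|\zeta|\cos(\phi+\theta_0)<0$, so
$$\frac1{t-\zeta}=e^{i\theta_0}\int_0^\infty e^{-e^{i\theta_0}(t-\zeta)s}\,ds.$$
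Fubini's theorem now gives, for $t\ge0$,
$$m(t)=\operatorname{Re}\int_0^\infty\lambda(s)^t\varphi(s)\,ds,\qquad\lambda(s)=e^{-1/M-e^{i\theta_0}s},\qquad\int|\varphi|\le C.$$
By Carathéodory's theorem, for $t=0,\dots,M$ this equals a finite sum $\sum_j\operatorname{Re}(c_j\lambda_j^t)$, with each $\lambda_j$ of the form $\lambda(s)$ and $\sum_j|c_j|\le C$.

Let $A$ be the block-diagonal real matrix whose blocks multiply $\mathbb C=\mathbb R^2$ by the $\lambda_j$. Splitting each $c_j$ into two factors of modulus $\sqrt{|c_j|}$ gives vectors $u,v$ of norm at most one with
$$v^\top A^tu=m(t)/C.$$
Each $\lambda_j$ satisfies $2|\operatorname{Im}\lambda_j|\le\tan\theta_0\,(1-|\lambda_j|^2)$, so $A^\top$ has angle at most $\theta_0$. Also $\|A\|^2\le e^{-2/M}\le1-1/M$.

**The latent model.** If $\theta=0$, let $U_t$ be the Gaussian chain with matrix $A$ and stationary law $N(0,I)$. Put $S_t=v^\top U_t+\xi_t$. The chain $(U_t,\xi_t)$ is reversible.

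If $\theta>0$, let $(S_t,U_t)$ be the Gaussian chain with stationary law $N(0,I)$ and matrix
$$B=\begin{pmatrix}0&\delta M^{-1/2}v^\top A\\0&A\end{pmatrix}.$$
For $g=(s,x)$ put $Q(g)=s^2+|x|^2-|A^\top x|^2$. Since $|x|^2\le M(|x|^2-|A^\top x|^2)$, for $\delta<1/2$ we have
$$|g|^2-|B^\top g|^2\ge(1-2\delta)Q(g),\qquad|g^\top(B-B^\top)g'|\le(\delta+\tan\theta_0)\sqrt{Q(g)Q(g')}.$$
For a small fixed $\delta$, the chain therefore exists and has angle at most $\theta$. Moreover $(B^t)_{11}=0$ for $t\ge1$, so the historical $S_t$ are independent.

In both cases we record only $Y_t=\operatorname{sign}S_t$.

**Two treatments.** Leave the control arm stationary, and shift $U_0$ in the treated arm by $\pm d_0u$. The strength is at most $(e^{d_0^2}-1)^{1/2}$, which is below $\Gamma$ for a small constant $d_0$. The mean of $S_t$ becomes $\pm b_nm(t)$, where $b_n=n^{-o(1)}$. Taking $d_0$ small also ensures $b_n\le1/2$.

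The covariance of $(S_0,\dots,S_k)$ dominates $I$. So the divergence between the two experiments is at most
$$2nb_n^2(k+1)e^{-2\Lambda}\le1/2,$$
and their historical laws coincide.

The two effects are opposite. Since $\operatorname{Var}S_t\in[1,2]$, their magnitude is at least $b_n\big(c'm(M)/M-e^{-\Lambda}\big)$ for a constant $c'>0$. By (10) and $\log M=o(\log n)$, this is at least
$$n^{-\frac1\pi\arcsin(c^a)-o(1)}.$$
Le Cam's two-point bound gives the same lower bound for $\mathcal R_n$. Finally, let $\phi\downarrow\pi/2-\theta_0$ and $\theta_0\to\theta$. ∎
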